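\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{thm0}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Torsion divisors and contact arrangements]{Torsion divisors and the topological classification of contact arrangements}
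\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth plane cubic together with smooth curves that have prescribed contact with it and are otherwise in general position. We prove that the embedded topology of such an arrangement determines its deformation class up to complex conjugation, and that torsion divisors with their Weil pairing form a complete invariant. This gives the exact number of topological types of a cubic with any number of triangles and inflectional tangents, and of a cubic with a bi-gon of any degree. For curves of degree at least four with a maximal flex, torsion divisors are not a complete invariant. Together with a theta characteristic they become one when there are enough contact points.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Zariski tuple} is a set of complex plane curves with the same combinatorics and pairwise non-homeomorphic embeddings in $\PP^2$. Many examples come from torsion points of a smooth cubic. They include a cubic with inflectional tangents \cite{artal,bgst}, with pairs of tangent lines \cite{bt}, and with one smooth contact curve \cite{shimada,shirane}.

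Artal, Bannai, Shirane and Tokunaga \cite{pic0,abst} turned these examples into a general criterion: the orders of certain torsion divisors on a smooth component are topological invariants. In \cite[Theorem~1]{abst} they obtain a Zariski triple from a cubic with two triangles of tangent lines, and a pair from a cubic with one triangle and two inflectional tangents. They also show that these tuples are maximal. In \cite[Theorem~2]{abst} they obtain a pair and a $4$-tuple from a cubic with a bi-gon of conics. For bi-gons of higher degree they give candidates only.

In this paper we replace the criterion by a classification. A \emph{contact arrangement} on a smooth curve $D$ of degree $d_0$ is a reduced curve $\mcC=D+B$, $B=B_1+\dots+B_k$, with the points $P_1,\dots,P_r$ of $D\cap B$ labelled, such that:
\begin{enumerate}[label=\rm(C\arabic*)]
\item each $B_j$ is smooth, and $B$ has only nodes outside $D$;
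\item $(B_j,B_l)_{P_i}=\min(m_{ij},m_{il})$ for $j\ne l$, where $m_{ij}:=(D,B_j)_{P_i}$.
\end{enumerate}
Condition (C2) says that the $B_j$ have no more contact with each other than $D$ forces. The \emph{type} $\bfm$ of $\mcC$ consists of $d_0$, the degrees $d_j$ of the $B_j$, and the $m_{ij}$. It determines the combinatorics. Let $\Sigma(\bfm)$ be the space of contact arrangements of type $\bfm$. Put
\[
A:=\Big(\bigoplus_{i=0}^r\ZZ p_i\Big)\Big/\langle\rho_1,\dots,\rho_k\rangle,\qquad \rho_j:=\sum_{i=1}^r m_{ij}p_i-d_jp_0,
\]
and let $T$ be the torsion subgroup of $A$. Sending $p_0$ to the class $H$ of a line section, and $p_i$ to $P_i$, gives a homomorphism
\[
\tau=\tau_\mcC\colon T\longrightarrow\pic^0(D).
\]
The \emph{sign} of a homeomorphism of $\PP^2$ is its action $\eps=\pm1$ on $H_2(\PP^2;\ZZ)$. We write $\mcW_n$ for the Weil pairing on $n$-torsion.

\begin{thm0}\label{thm1}
Let $\mcC,\mcC'$ be contact arrangements of the same type $\bfm$ on smooth cubics, with homomorphisms $\tau,\tau'$, and let $\eps=\pm1$. The following are equivalent.
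\begin{enumerate}[label=\rm(\alph*)]
\item A homeomorphism of $\PP^2$ of sign $\eps$ takes $\mcC$ to $\mcC'$, respecting the labels.
\item $\ker\tau=\ker\tau'$, and $\mcW_n(\tau's,\tau't)=\mcW_n(\tau s,\tau t)^\eps$ for all $s,t\in T$, where $n$ is the exponent of $T/\ker\tau$.
\item $\mcC'$ lies in the same connected component of $\Sigma(\bfm)$ as $\mcC$ (if $\eps=1$), or as the complex conjugate of $\mcC$ (if $\eps=-1$).
\end{enumerate}
Every connected component of $\Sigma(\bfm)$ is irreducible.
\end{thm0}

The arrangements in Theorems~1 and~2 of \cite{abst} are built from polygons. An \emph{$n$-gon of degree $d$} on a smooth cubic $C$ consists of distinct \emph{vertices} $P_i\in C$ and smooth curves $B_i$ of degree $d$, for $i\in\ZZ/n$, with
\[
B_i|_C=(3d-1)P_i+P_{i+1}.
\]
Inflectional tangents, triangles and bi-gons are the cases $(n,d)=(1,1)$, $(3,1)$ and $n=2$. A cubic has $9$ inflectional tangents and $24$ triangles. In the next theorem all curves are contact arrangements, and a \emph{topological type} is a homeomorphism class of unlabelled pairs $(\PP^2,\mcC)$.

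\begin{thm0}\label{thm2}
\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $0\le a\le24$ and $0\le b\le9$. The number $N(a,b)$ of topological types of a cubic with $a$ triangles and $b$ inflectional tangents is the coefficient of $x^ay^b$ in the polynomial \eqref{eq:Z}. In particular $N(12,4)=30558$, $N(24-a,0)=N(a,0)$, and
\[
\begin{array}{c|cccccccccccc}
a&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
N(a,0)&1&3&6&13&23&45&79&134&203&279&338&362
\end{array}
\]
\item Let $d\ge1$ and $n\ge2$. The topological types of a cubic with one $n$-gon of degree $d$ are classified by the order $N$ of $3P_1-H$. The values that occur are the $N$ for which $1-3d$ has order $n$ modulo $3N$.

If an inflectional tangent at $O$ is added, the types are classified by the order $N$ of $P_1-O$. The values that occur are the $N$ for which $1-3d$ has order $n$ modulo $N$.

For bi-gons the numbers of types are therefore
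\[
\sigma_0(d(3d-2))-\sigma_0(d)\quad\text{and}\quad\sigma_0(3d(3d-2))-\sigma_0(3d),
\]
where $\sigma_0$ counts positive divisors.
\item There is a Zariski pair of Galois conjugate curves, each consisting of a smooth cubic and three $4$-gons of lines.
\end{enumerate}
\end{thm0}

The tuples of \cite{abst} are the cases $N(2,0)=3$ and $N(1,2)=2$ of (1), and the case $n=d=2$ of (2). For bi-gons of quartics we get $5$ and $10$ types, of which the bi-gon criteria of \cite{abst} separate at most $3$ and $6$. The pair in (3) cannot be detected by orders of torsion divisors, since these are Galois invariant.

The general criterion of \cite{abst} concerns a smooth curve $D$ of any degree with a \emph{maximal tangent}, that is, a line meeting $D$ in one point $O$. It is natural to ask whether Theorem~\ref{thm1} extends to this setting. Let $g$ be the genus of $D$. Then $(g-1)O$ is a theta characteristic, and it defines the quadratic form
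\[
q_D(\eta):=h^0((g-1)O+\eta)+h^0((g-1)O)\bmod2
\]
on $\pic^0(D)[2]=H_1(D;\FF_2)$. Call a type \emph{stable} if $B_1$ is a maximal tangent at $P_1=O$ and, for each $j\ge2$, the following holds: $d_j\ge d_0$, and $B_j$ meets $D$ with one and the same multiplicity at more than $2g$ points lying on no other $B_l$. We identify the torsion of $\pic^0(D)$ with $H_1(D;\QQ/\ZZ)$.

\begin{thm0}\label{thm3}
Let $d_0\ge4$.
\begin{enumerate}[label=\rm(\arabic*)]
\item There is a Zariski pair of contact arrangements of the same type on curves of degree $d_0$, such that $B_1$ is a maximal tangent and $T=0$.
\item For a stable type, conditions {\rm(a)} and {\rm(c)} of Theorem~{\rm\ref{thm1}} are both equivalent to the following. There is an isomorphism $\psi\colon H_1(D;\ZZ)\to H_1(D';\ZZ)$ which multiplies the intersection form by $\eps$ and satisfies $\psi\circ\tau=\tau'$ and $q_{D'}\circ\psi=q_D$. Moreover, every homomorphism $T\to\pic^0(D)$ occurs.
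\end{enumerate}
\end{thm0}

In \S\ref{sec:link} we prove that $\tau$ is a topological invariant. The argument is a reformulation of the linking invariant of Guerville-Ball\'e and Meilhan \cite{gm}. That invariant was related to splitting numbers in \cite{gs}, and used to separate Galois conjugate curves in \cite{acm}. In \S\ref{sec:cubic} we prove Theorem~\ref{thm1}. The use of the Weil pairing to describe components is taken from \cite[\S5]{abst}, where it serves for connectivity and not as a topological invariant. The closest earlier classifications are those of \cite{shimada,shirane}, for a cubic with one curve of constant contact order, and Shimada's theorem \cite{quartic} that deformation and homeomorphism types agree for a quartic with bitangents and $4$-tangent conics.

Theorem~\ref{thm2} is proved in \S\ref{sec:ex}. The main point there is that the curves exist without unwanted tangencies or triple points, which we show by reduction modulo $2$ and modulo $5$. Existence is not settled for some unions of polygons that involve conics and lie outside Theorem~\ref{thm2}; see Remark~\ref{rem:open}. Theorem~\ref{thm3} is proved in \S\ref{sec:high}.

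\section{Torsion divisors and linking}\label{sec:link}

Along a path in $\Sigma(\bfm)$, the singular points consist of smooth branches with constant mutual intersection numbers. The family is therefore equisingular, and the path is realized by an ambient isotopy. As complex conjugation has sign $-1$, this proves (c)$\Rightarrow$(a) in every degree.

Let $R(\bfm)$ be the variety of all data $(D;B_j;P_i)$ where $D$ is smooth and the $B_j$ are effective divisors with $B_j|_D=\sum_i m_{ij}P_i$. Then $\Sigma(\bfm)$ is Zariski open in $R(\bfm)$. Indeed, it is an open condition that the $P_i$ are distinct and the $B_j$ are smooth. Given this, the inequality $\ge$ holds in (C2), so equality is open. Where equality holds, no intersection point can leave $P_i$ under a small deformation, so (C1) is open too.

\begin{lem}\label{lem:bertini}
Let $P_1,\dots,P_r\in D$ be distinct points with $\sum_i m_{ij}P_i\sim d_jH$ for all $j$. Suppose that the curves cutting these divisors for $d_j<d_0$ form a contact arrangement on $D$. Then general curves cutting the remaining divisors complete it to a contact arrangement of type $\bfm$.
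\end{lem}

\begin{proof}
Let $f$ define $D$. We add the curves one at a time. Since $H^1(\PP^2,\mathcal O(d_j-d_0))=0$, some form $f_j$ cuts the $j$-th divisor. So does $f_j+fu$ for every form $u$ of degree $d_j-d_0\ge0$. These curves span a linear system with no base point outside $D$. By Bertini's theorem, outside $D$ a general member is smooth, is transversal to the earlier curves, and avoids their nodes.

Near a point $P_i$ with $m_{ij}>0$, take local coordinates $(s,f)$. The general member is a graph $f=cs^{m_{ij}}+\cdots$, and $c\neq0$ varies with $u(P_i)$. This gives smoothness at $P_i$ and (C2).
\end{proof}

The Abel--Jacobi map identifies $\pic^0(D)$ with $H_1(D;\RR/\ZZ)$. We recall a standard formula. If $nZ$ is the divisor of a rational function $u$, and $\gamma$ is a loop avoiding $Z$, then
\begin{equation}\label{eq:abel}
[Z]\cdot\gamma=\pm\frac1{2\pi\sqrt{-1}\,n}\int_\gamma\frac{du}u\quad\text{in }\QQ/\ZZ,
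\end{equation}
with a universal sign. We write $\tau\sim_\eps\tau'$ if $\psi\circ\tau=\tau'$ for an isomorphism $\psi\colon H_1(D;\ZZ)\to H_1(D';\ZZ)$ that multiplies the intersection form by $\eps$.

\begin{prop}\label{prop:inv}
Let $h$ be a homeomorphism of $\PP^2$ of sign $\eps$ that takes $\mcC$ to $\mcC'$ and respects the labels. Then $h_*\colon H_1(D)\to H_1(D')$ multiplies the intersection form by $\eps$, and $h_*\circ\tau=\tau'$.
\end{prop}

\begin{proof}
The map $h$ preserves the orientation of $\PP^2$, because the intersection form of $\PP^2$ is positive. Each component of $\mcC$ represents a positive multiple of the class of a line, so $h$ multiplies its orientation by $\eps$. This gives the first claim. By duality, $h$ sends the meridian $\mu_j$ of $B_j$ to $\eps\mu_j'$.

Let $t\in T$. Represent it by an integral combination
\[
\sum_{i\ge1}n_ip_i-n_0p_0=\sum_j a_j\rho_j,\qquad a_j\in\QQ.
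\]
Then $\sum a_jd_j=n_0\in\ZZ$. Hence $\mu_j\mapsto a_j$ defines a character $\chi$ of
\[
H_1(\PP^2\setminus B)=\Big(\bigoplus_j\ZZ\mu_j\Big)\Big/\Big\langle\sum_j d_j\mu_j\Big\rangle
\]
with values in $\QQ/\ZZ$. The same $a_j$ define a character $\chi'$ for $B'$, and $\chi'\circ h_*=\eps\chi$.

Let $n$ be a common denominator of the $a_j$, let $f_j$ define $B_j$, and let $\ell$ be a general linear form. Put $u:=\ell^{-nn_0}\prod f_j^{na_j}$. The divisor of $u|_D$ is $nZ$, where $Z$ represents $\tau(t)$. The periods of $du/(2\pi\sqrt{-1}\,nu)$ are $a_j$ on $\mu_j$ and $-n_0$ on a meridian of $\ell=0$. So modulo $\ZZ$ they are given by $\chi$. By \eqref{eq:abel},
\[
\tau(t)\cdot\gamma=\pm\chi(\gamma)
\]
for every loop $\gamma$ in $D\setminus B$, and similarly for $\mcC'$. Therefore
\[
\tau'(t)\cdot h_*\gamma=\eps\,\tau(t)\cdot\gamma=h_*\tau(t)\cdot h_*\gamma.
\]
These loops generate $H_1(D)$, and the intersection form is unimodular. Hence $\tau'(t)=h_*\tau(t)$.
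\end{proof}

\section{Torsion divisors of cubics and realization spaces}\label{sec:cubic}

In this section $D=C$ is a cubic. Put $V:=(\QQ/\ZZ)^2$. A positively oriented basis of $H_1(C;\ZZ)$ turns $\tau$ into a homomorphism $T\to V$, well defined up to $\SL_2(\ZZ)$. In such a basis $\mcW_n(u/n,v/n)=\exp(\pm2\pi\sqrt{-1}\det(u,v)/n)$ for $u,v\in\ZZ^2$, with a universal sign.

\begin{lem}\label{lem:weil}
Condition {\rm(b)} of Theorem~{\rm\ref{thm1}} is equivalent to $\tau\sim_\eps\tau'$.
\end{lem}

\begin{proof}
Clearly $\tau\sim_\eps\tau'$ implies (b). For the converse we may assume $\eps=1$, after reversing the orientation of $C'$ if necessary. Write $T/\ker\tau=\langle s\rangle\oplus\langle t\rangle$, where $s$ and $t$ have orders $n$ and $n'$, with $n'\mid n$.

The group $\SL_2(\ZZ)$ is transitive on the points of order $n$ of $V$, so we may assume $\tau(s)=(1/n,0)$. Then $\tau(t)=(b/n',c/n')$, and $c$ is a unit modulo $n'$ because the sum is direct. An upper unipotent matrix makes $b=0$. Finally, $c$ modulo $n'$ is determined by $\mcW_n(\tau s,\tau t)=\exp(\pm2\pi\sqrt{-1}\,c/n')$. So $\tau$ and $\tau'$ have the same normal form.
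\end{proof}

For $\theta\in\Hom(T,V)$, let $\Sigma_\theta\subset\Sigma(\bfm)$ consist of the arrangements for which $\tau=\theta$ in some positively oriented basis.

\begin{prop}\label{prop:conn}
If $\Sigma_\theta$ is not empty, it is a connected component of $\Sigma(\bfm)$, and it is irreducible.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:inv}, $\Sigma_\theta$ is a union of connected components. We show that it is the image of a connected complex manifold.

For $z$ in the upper half plane $\mathfrak h$, put $E_z:=\CC/(\ZZ+\ZZ z)$, identified with $(\RR/\ZZ)^2$ by the basis $1,z$. Let
\[
Y:=\{(z,\varphi)\mid z\in\mathfrak h,\ \varphi\in\Hom(A,E_z),\ \varphi|_T=\theta\}.
\]
Since $A\cong T\oplus\ZZ^e$ for some $e$, the space $Y$ is the $e$-fold fibre power of the family $(E_z)$ over $\mathfrak h$. It is a connected complex manifold.

To $(z,\varphi)$ attach the points $P_i:=\varphi(p_i)$ and the divisor $H:=2[0]+[\varphi(p_0)]$ on $E_z$. By Abel's theorem, $\sum_i m_{ij}P_i\sim d_jH$. The embeddings of $E_z$ in $\PP^2$ given by $|H|$ form a $\PGL_3(\CC)$-bundle over $Y$. For each embedding, the curves of degree $d_j$ that cut $\sum_i m_{ij}P_i$ form an affine space of constant dimension. Adding these choices gives a connected complex manifold $\widetilde Y$ with a holomorphic map to $R(\bfm)$.

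The preimage of $\Sigma(\bfm)$ in $\widetilde Y$ is the complement of a closed analytic subset, so it is connected or empty. Its image lies in $\Sigma_\theta$. It is all of $\Sigma_\theta$, because every cubic with an origin and a positively oriented homology basis is isomorphic to some $E_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Proposition~\ref{prop:inv} and Lemma~\ref{lem:weil} give (a)$\Rightarrow$(b). For $\eps=1$, Lemma~\ref{lem:weil} and Proposition~\ref{prop:conn} give (b)$\Rightarrow$(c). For $\eps=-1$, we have $\tau_{\overline{\mcC}}\sim_{-1}\tau$ by Proposition~\ref{prop:inv}, so the previous case applies to $\overline{\mcC}$ and $\mcC'$. The implication (c)$\Rightarrow$(a) was noted in \S\ref{sec:link}, and irreducibility is part of Proposition~\ref{prop:conn}.
\end{proof}

\begin{cor}
Let $\bfm$ be a type with $d_0=3$.
\begin{enumerate}[label=\rm(\roman*)]
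\item Any plane curve with the same embedded topology as $\mcC\in\Sigma(\bfm)$ is an equisingular deformation of $\mcC$ or of $\overline{\mcC}$.
\item Suppose that $K\subset T$ occurs as $\ker\tau$, and write $T/K\cong\ZZ/n\oplus\ZZ/n'$ with $n'\mid n$. Then exactly $|(\ZZ/n')^\times|$ components of $\Sigma(\bfm)$ have kernel $K$, and they are Galois conjugate.
\item If all $d_j\ge3$, then $K$ occurs if and only if $T/K$ is generated by two elements and $K$ contains no difference $p_i-p_{i'}$ with $1\le i<i'\le r$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) A homeomorphism of pairs preserves the combinatorics (see \cite{shirane2} for a proof). So the other curve, with the transported labels, lies in $\Sigma(\bfm)$.

(ii) By the proof of Lemma~\ref{lem:weil}, the component is determined by a primitive $n'$-th root of unity $\mcW_n(\tau s,\tau t)$. Field automorphisms of $\CC$ preserve $\Sigma(\bfm)$ and $K$. They commute with the Weil pairing \cite[III.8]{silverman}, and they permute these roots transitively.

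(iii) The conditions are clearly necessary. If they hold, choose $\theta$ with kernel $K$. A general point of $Y$ gives distinct points $P_i$, and Lemma~\ref{lem:bertini} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Cubics and polygons}
A \emph{polygon arrangement} is a contact arrangement on a cubic $C$ in which $B$ is a union of polygons with disjoint sets of vertices. Take a flex as origin. The vertices of a polygon of degree $d$ satisfy $P_{i+1}=(1-3d)P_i$, so they are torsion points. A basis of $H_1(C;\ZZ)$ places them in $V$.

A \emph{pattern} is a finite set of disjoint subsets of $V$, each of which is marked with a degree $d$ and is a periodic orbit of multiplication by $1-3d$. For $d=2$ we exclude the points of $V[3]$, where the conic would be a double line. Every polygon arrangement has a pattern. Changing the flex and the basis changes the pattern by the group
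\[
\Gamma:=V[3]\rtimes\GL_2(\ZZ).
\]

\begin{prop}\label{prop:pattern}
Two polygon arrangements with $k\ge2$ have the same topological type if and only if their patterns lie in the same $\Gamma$-orbit.
\end{prop}

\begin{proof}
We first show that $C$ is the only cubic component containing no node of $\mcC$. At every point of $C\cap B$ some branch is tangent to $C$, so $C$ contains no node. A cubic $B_j$ has intersection number at least $3$ with any other $B_l$. The points of $C$ contribute at most $2$ to this number, so $B_j$ contains a node. Thus any homeomorphism takes $C$ to $C'$, and it respects suitably chosen labels.

In a polygon of degree $d$, the elements $y_i:=3p_i-p_0$ of $A$ satisfy $y_{i+1}=(1-3d)y_i$, so they are torsion. Hence so are all the differences $p_i-p_1$. It follows that $T$ is the degree zero part of $A$, and is generated by $3p_1-p_0$ and these differences. So $\tau$ records exactly the labelled vertices up to a common translation by $V[3]$. The claim now follows from Theorem~\ref{thm1} and Lemma~\ref{lem:weil}.
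\end{proof}

It remains to realize patterns. Lines and conics are determined by their vertices, so Bertini's theorem does not apply to them. For lines we use the classical fact that the Gauss map is inseparable in characteristic $2$.

\begin{prop}\label{prop:lines}
On the smooth cubic $C\colon y^2z+xyz=x^3+z^3$ with origin $O=[0:1:0]$, no three of the tangent lines at torsion points of odd order are concurrent.
\end{prop}

\begin{proof}
The discriminant is $-433$, so $C$ has good reduction at a place of $\overline{\QQ}$ over $2$. Reduction is injective on points of odd order \cite[VII.3]{silverman}, and it takes tangent lines to tangent lines. It therefore suffices to work over $\overline{\FF}_2$.

There $y^2+xy+1=x^3$, and the tangent line at $(x,y)$ has coordinates
\[
[y+x^2:x:x^3]=[(y+1)^2:x^2:x^4].
\]
So the Gauss map is the morphism $\iota:=[(y+1)/x:1:x]$ followed by the squaring of coordinates.

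The point $S=(0,1)$ has order $2$, and $x$ has divisor $2S-2O$. The function $(y+1)/x$ has simple poles at $S$ and $O$, and no other poles. Hence $\iota$ is the embedding given by $|2O+S|$. The tangents at three distinct points are concurrent if and only if their images under $\iota$ are collinear. This happens if and only if the sum of the three points is $S$, which is impossible for points of odd order.
\end{proof}

The \emph{osculating conic} at a point $P$ that is not a flex is the conic that meets the cubic with multiplicity at least $5$ at $P$.

\begin{prop}\label{prop:conics}
Let $N$ be prime to $5$. There is a smooth cubic, with a flex as origin and a cyclic subgroup $G$ of order $N$, that has the following property. The tangents at the flexes in $G$ and the osculating conics at the other points of $G$ are smooth, and their union is a nodal curve.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. Let $C_0$ be the nodal cubic parametrized by $x_i=(t-\omega^i)^3$, $i=0,1,2$. These three polynomials span $\langle t^3-1,t,t^2\rangle$. So the smooth locus of $C_0$ is the multiplicative group with coordinate $t$, and the inflectional tangents are the lines $x_i=0$. The osculating conic at $t=u$ cuts the polynomial $(t-u)^5(t-u^{-5})$.

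We first prove the statement for $C_0$ and the group of $N$-th roots of unity. It suffices to do so after reduction at a place over $5$. Put $w:=u^5$. The polynomial above becomes a scalar multiple of
\[
(t^5-w)(wt-1).
\]
This expression is quadratic in $w$, and at $w=w_i:=\omega^{-i}$ it equals $w_ix_i^2$. By Lagrange interpolation, the osculating conic is defined by
\[
Q_w(x):=\sum_{i=0}^2w_ix_i^2\prod_{l\ne i}\frac{w-w_l}{w_i-w_l}.
\]
This conic is smooth unless $w$ is one of the $w_i$, and $Q_{w_i}$ is the double line $x_i^2=0$. Distinct $u$ give distinct $w$.

For a fixed point $x$, the polynomial $w\mapsto Q_w(x)$ is nonzero of degree at most $2$. So at most two of our curves pass through $x$. The point $x$ lies on $Q_w$ and $Q_{w'}$ if and only if
\[
(w_ix_i^2)_{i}\ \text{ is proportional to }\ \big((w_i-w)(w_i-w')\big)_i.
\]
This gives four distinct points for two conics, and two distinct points for a conic and a line. By B\'ezout's theorem all the intersections are transversal.

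Now deform $C_0$ to smooth cubics in a Weierstrass family. Multiplication by $N$ is \'etale on the smooth locus of the family, so the subgroup deforms. The lines and conics move continuously, and the required conditions are open.
\end{proof}

\begin{cor}\label{cor:exist}
A pattern comes from a polygon arrangement in each of the following cases.
\begin{enumerate}[label=\rm(\roman*)]
\item It contains no polygon of degree $2$.
\item Its polygons of degree $1$ are inflectional tangents, and the vertices of all its polygons of degree at most $2$ lie in one cyclic subgroup of order prime to $5$.
\end{enumerate}
\end{cor}

\begin{proof}
Periodic points of multiplication by $-2$ have odd order. So in case (i) the lines are in general position on the cubic of Proposition~\ref{prop:lines}. In case (ii) use Proposition~\ref{prop:conics}, with a homology basis that identifies $G$ with the given cyclic group. In both cases (C2) is automatic for the lines and conics, since $1$ and $3d-1$ are different. Lemma~\ref{lem:bertini} then adds the curves of degree at least $3$.
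\end{proof}

\begin{rem}\label{rem:open}
We do not know whether every pattern is realized. For the unions of polygons not covered by Corollary~\ref{cor:exist}, Proposition~\ref{prop:pattern} still decides when two arrangements are homeomorphic. However, the number of $\Gamma$-orbits is then only an upper bound for the number of topological types.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(2)}]
The vertices of a polygon of conics generate a cyclic group of order prime to $5$. So all the patterns in question are realized, by Corollary~\ref{cor:exist}.

Without the tangent line, the $\Gamma$-orbit of $P_1$ is determined by the order $N$ of $3P_1$, which is the same for all vertices. As $3$ divides $(1-3d)^m-1$, we have $((1-3d)^m-1)P_1=0$ if and only if $3N$ divides $(1-3d)^m-1$.

With the tangent line, take $O$ as origin. Its stabilizer in $\Gamma$ is $\GL_2(\ZZ)$, whose orbits on $V$ are given by the order $N$ of the point. The period of $P_1$ is the order of $1-3d$ modulo $N$.

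The formulas for bi-gons follow from $(1-3d)^2-1=3d(3d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(3)}]
Since $-2$ generates $\FF_5^\times$, each subgroup of order $5$ of $V$ gives a $4$-gon of lines. Realize the three $4$-gons corresponding to $0,1,\infty\in\PP^1(\FF_5)$ on the cubic of Proposition~\ref{prop:lines}. Apply a Galois automorphism that squares the fifth roots of unity. It commutes with the Weil pairing, so the new pattern is the image of the old one under a matrix of determinant $2$, which is not a square in $\FF_5$.

The stabilizer of $\{0,1,\infty\}$ in $\PGL_2(\FF_5)$ is generated by $x\mapsto1/x$ and $x\mapsto1-x$. Both have determinant $-1$, which is a square. So every matrix relating the two patterns has non-square determinant. But an element of $\Gamma$ relating two patterns in $V[5]$ has no translation part, and its determinant $\pm1$ is a square. By Proposition~\ref{prop:pattern}, the two curves form a Zariski pair.
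\end{proof}

\subsection{Cubics and triangles}
Put $s_e:=1+x^e$ and $t_e:=1+y^e$, and define
\begin{align*}
Z_1&:=\tfrac1{243}\big[t_1^9(s_1^{24}+12s_1^{12}s_3^4+8s_1^6s_3^6+6s_3^8)\\
&\qquad\quad+8t_3^3(2s_1^{15}s_3^3+6s_1^{12}s_3^4+6s_1^9s_3^5+7s_1^6s_3^6+6s_1^3s_3^7)\big],\\
Z_2&:=\tfrac1{27}\,t_1t_2^4(s_2^{12}+12s_2^6s_6^2+8s_2^3s_6^3+6s_6^4),\\
Z_3&:=\tfrac19\big[t_1^3t_3^2(s_1^6s_9^2+s_3^2s_9^2+s_3^8)+2t_3^3(s_3^2s_9^2+s_1^3s_3s_9^2+s_1^3s_3^7)\big],\\
Z_4&:=\tfrac13\,t_1t_2t_6(s_2^3s_{18}+s_6s_{18}+s_6^4),\\
Z_5&:=\tfrac13\,t_1t_4^2(s_4^6+2s_{12}^2),\\
Z_6&:=\tfrac19\,s_1^2s_2^2\big[t_1^3t_2^3(s_2^9+2s_2^3s_6^2)+2t_3t_6(s_6^3+2s_2^3s_6^2)\big],\\
Z_7&:=\tfrac13\,t_1t_8(s_8^3+2s_{24}).
\end{align*}
The polynomial of Theorem~\ref{thm2} is
\begin{equation}\label{eq:Z}
Z:=\tfrac1{48}\,(Z_1+Z_2+8Z_3+8Z_4+6Z_5+12Z_6+12Z_7).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(1)}]
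By Proposition~\ref{prop:pattern} and Corollary~\ref{cor:exist}, we must count the $\Gamma$-orbits of sets of $a$ triangles and $b$ flexes. The scalar $4$ fixes all triangles and all flexes, and $-1$ and $4^2$ generate $(\ZZ/9)^\times$. So we may replace $\Gamma$ by $G:=V[3]\rtimes\GL_2(\ZZ/9)$. By Burnside's lemma, the generating function is the average over $G$ of the product of one factor $s_e$ for each $e$-cycle of triangles and one factor $t_e$ for each $e$-cycle of flexes.

Identify $V[3]$ with $\FF_3^2$. A triangle is a coset $P+\langle v\rangle$ with $v=3P\in\FF_3^2\setminus\{0\}$. The three triangles over $v$ form a torsor under $\FF_3^2/\langle v\rangle$, which we identify with $\FF_3$ by $\det(v,\cdot)$.

The kernel $W$ of $G\to\GL_2(\FF_3)$ consists of the maps $P\mapsto P+Mv+c$, where $M$ is a matrix over $\FF_3$ and $c\in\FF_3^2$. Such a map shifts the triangles over $v=(X,Y)$ by
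\[
f(v)=\det(v,Mv+c)=Q(v)+\lambda X+\mu Y,\qquad Q=\alpha X^2+\beta XY+\gamma Y^2.
\]
All $243$ polynomials $f$ occur equally often. The same map translates the flexes by $c=(-\mu,\lambda)$.

Fix $g\in\GL_2(\FF_3)$ with a lift $\tilde g$, and consider $\tilde gw$ for $w\in W$. Over an $e$-cycle of $g$ on $\FF_3^2\setminus\{0\}$, the return map on triangles is an affine map of $\FF_3$ with linear part $(\det g)^e$. If this is $-1$, the cycle contributes $s_es_{2e}$. Otherwise the return map is the shift by
\[
\kappa+\sum_{j=0}^{e-1}(\det g)^jf(g^jv),
\]
where $\kappa$ is the shift of $\tilde g^e$. The cycle then contributes $s_e^3$ if the shift is zero, and $s_{3e}$ if it is not.

The table lists the conjugacy classes of $\GL_2(\FF_3)$, with the two classes of order $8$ merged, and the shifts up to sign. Here $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and the first six lifts are the displayed integer matrices.
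\[
\begin{array}{c|c|c|l}
i&g&\text{size}&\text{cycle lengths and shifts}\\\hline
1&I&1&\text{eight of length }1\colon\ f(v)\\
2&-I&1&\text{four of length }2\colon\ Q(v)\\
3&u&8&\text{two of length }1\colon\ \alpha\pm\lambda;\quad\text{two of length }3\colon\ \alpha+1\\
4&-u&8&\text{length }2\colon\ \alpha;\quad\text{length }6\colon\ \alpha+1\\
5&\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)&6&\text{two of length }4\colon\ \alpha+\gamma\\
6&\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)&12&\text{two of length }1\colon\ \text{reflections};\quad\text{three of length }2\colon\ \mu,\ \mu\pm\beta\\
7&\pm\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)&12&\text{length }8\colon\ \alpha+\gamma+\text{constant}
\end{array}
\]
On the flexes, $\tilde gw$ is conjugate to $g$ whenever it has a fixed point. It has none in exactly three cases: row~1 with $c\ne0$, row~3 with $\lambda\ne0$, and row~6 with $\mu\ne0$. These contribute $t_3^3$, $t_3^3$ and $t_3t_6$ respectively.

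For the first two rows we need the number of zeros of $f$. A binary quadratic form over $\FF_3$ vanishes on $4,2,1,0$ of the four lines for $1,12,8,6$ forms respectively. If the linear part of $f$ is nonzero, we may assume it is $X$. Then $f$ has one zero on the pair $\pm(1,Y)$ if $Q(1,Y)\ne0$, and none otherwise. It vanishes at $\pm(0,1)$ exactly when $\sum_YQ(1,Y)=0$. The three values $Q(1,Y)$ are arbitrary. Hence $f$ has $5,4,3,2,1$ nonzero roots for $2,6,6,7,6$ forms $Q$ respectively.

Averaging row $i$ over $W$ now gives $Z_i$, and \eqref{eq:Z} follows. The numerical values are obtained by expanding. For instance,
\begin{align*}
48\,N(12,0)&=15432+56+8\cdot30+8\cdot2+6\cdot8+12\cdot132,\\
48\,N(12,4)&=1449616+336+8\cdot76+6\cdot16+12\cdot1344.
\end{align*}
The symmetry $N(24-a,0)=N(a,0)$ comes from taking complements.
\end{proof}

\section{Curves of higher degree with maximal flexes}\label{sec:high}

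\subsection{Failure of completeness}
We enlarge Artal's pair \cite{artal} in such a way that the new curve carries no torsion.

\begin{proof}[Proof of Theorem~\ref{thm3}\,{\rm(1)}]
Let $C=\{c=0\}$ be the cubic of Proposition~\ref{prop:lines}. Take three flexes $O_1,O_2,O_3$ with tangents $L_1,L_2,L_3$, and let $\lambda$ be an equation of $L_1+L_2+L_3$. The collinear and the non-collinear choices give non-homeomorphic sextics, by \cite{artal} or by Proposition~\ref{prop:pattern}.

For small $s\ne0$, the cubic $c':=c+s\lambda$ has a flex $O$ close to a fourth flex of $C$. Choose coordinates in which its tangent is $L=\{z=0\}$ and $c'|_L=x^3$. Since $\lambda$ does not vanish at the fourth flex, $c|_L=x^3-s\lambda|_L$ has three simple roots, and $O$ lies on neither $C$ nor any $L_i$. By Proposition~\ref{prop:lines}, the curve $B:=L+C+L_1+L_2+L_3$ is nodal outside $O_1,O_2,O_3$.

Let $D$ be a general member of the linear system spanned by
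\[
x^{d_0-3}c',\qquad zcu,\qquad z\lambda v\qquad(\deg u=\deg v=d_0-4).
\]
Its base points are $O,O_1,O_2,O_3$. The curve $D$ is smooth at $O$, and $L|_D=d_0O$. Near $O_i$, its equation is a combination of $c$ and $\lambda$ whose coefficients take general values at $O_i$. So $D$ is smooth there, and $D$, $C$, $L_i$ meet pairwise with multiplicity $3$. By Bertini's theorem, $D$ is smooth elsewhere, and meets $C$ and the $L_i$ transversally in further smooth points of $B$.

Thus $D+B$ is a contact arrangement, whose type does not depend on the choice of the three flexes. The relation for $L$ eliminates $p_0$ from $A$. Each of the other four relations eliminates one of its own transversal intersection points. Hence $A$ is free and $T=0$. A homeomorphism between the two arrangements would preserve $C$ and the three lines tangent to it. This contradicts the choice of the sextics.
\end{proof}

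\subsection{Stable types}
Since $\PGL_3(\CC)$ is connected, we may fix $B_1=L=\{z=0\}$ and $O=[0:1:0]$. Let $U$ be the space of smooth curves $D$ of degree $d_0$ with $D\cap L=\{O\}$. It is a Zariski open subset of an affine space. By \cite{mumford}, $q_D$ is a quadratic refinement of the intersection form modulo $2$, and it is locally constant over $U$. We use the following result.

\begin{thm}[Wajnryb, Chmutov, Janssen \cite{wajnryb,chmutov,janssen}]\label{thm:mono}
Consider an isolated plane curve singularity which is not of type $A_\mu$ or $D_\mu$ and whose Milnor lattice is unimodular. Its monodromy group consists of all symplectic automorphisms preserving the quadratic refinement modulo $2$ that equals $1$ on the vanishing cycles.
\end{thm}

\begin{lem}\label{lem:q}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item The monodromy group of $U$ on $H_1(D;\ZZ)$ is the group of all symplectic automorphisms that preserve $q_D$.
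\item If a homeomorphism $h$ of $\PP^2$ takes $(D,L)$ to $(D',L)$, then $q_{D'}\circ h_*=q_D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F:=x^{d_0}+y^{d_0-1}+\alpha x+\beta y$, with $\alpha,\beta$ general. The closures of the smooth fibres of $F$ belong to $U$. The linear terms have lower weight, so these fibres are Milnor fibres of $x^{d_0}+y^{d_0-1}$. This singularity is irreducible and has multiplicity at least $3$. Hence its lattice is unimodular, and it is not of type $A_\mu$ or $D_\mu$.

Let $D_0$ be the closure of a smooth fibre, and let $(\delta_i)$ be a distinguished basis of vanishing cycles of $H_1(D_0)$. The transvection along $\delta_i$ preserves $q_{D_0}$, which forces $q_{D_0}(\delta_i)=1$. Now (i) follows from Theorem~\ref{thm:mono}.

For (ii) we describe $q_D$ topologically. Put $D^\circ:=D\setminus\{O\}$, and let $X\to\CC^2$ be the double cover branched along $D^\circ$. Smith's transfer \cite[Chapter~III]{bredon}, which sends a chain to its full preimage, gives a map
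\[
\operatorname{tr}\colon H_1(D;\FF_2)\cong H_2(\CC^2,D^\circ;\FF_2)\longrightarrow H_2(X;\FF_2).
\]
We claim that $\operatorname{tr}(v)$ has an integral lift $\hat v$, and that
\begin{equation}\label{eq:q}
q_D(v)=\tfrac12\,\hat v\cdot\hat v\bmod2.
\end{equation}
The right side does not depend on the lift. By local triviality over $U$, it suffices to prove the claim for $D=D_0$. There $\delta_i$ bounds a thimble, whose preimage in $X$ is a vanishing sphere $\hat\delta_i$ of the suspension of $F$. We have $\hat\delta_i\cdot\hat\delta_i=-2$, and $\hat\delta_i\cdot\hat\delta_j=\pm\delta_i\cdot\delta_j$ for $i\ne j$ \cite[\S2.8]{agv}. So both sides of \eqref{eq:q} are quadratic refinements equal to $1$ on a basis, and they agree.

Since $H_1(\CC^2\setminus D^\circ)=\ZZ$, the homeomorphism $h$ lifts to an equivariant homeomorphism of the double covers. The lift preserves the orientation and commutes with the transfer. Thus (ii) follows from \eqref{eq:q}.
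\end{proof}

Let $\widetilde U\to U$ be the finite covering whose points are the pairs $(D,\theta)$ with $\theta\in\Hom(T,\pic^0(D))$.

\begin{prop}\label{prop:stable}
For a stable type, the map $\mcC\mapsto(D,\tau_\mcC)$ from the contact arrangements with $B_1=L$ and $P_1=O$ to $\widetilde U$ is surjective. The preimage of each connected component of $\widetilde U$ is connected.
\end{prop}

\begin{proof}
For $j\ge2$, let $I_j$ index the $n_j>2g$ points given by stability, and let $m_j$ be their common multiplicity. Let $I_0$ be the set of the remaining indices $i\ge2$. Put $e_i:=p_i-p_1$ and $\sigma_j:=\sum_{i\in I_j}e_i$. As $p_0=d_0p_1$, the group $A$ is the direct sum of a free group and the subgroup $A_0$ with generators $e_i$ $(i\in I_0)$ and $\sigma_j$, and relations
\[
m_j\sigma_j+\sum_{i\in I_0}m_{ij}e_i=0\qquad(j\ge2).
\]
So $T$ is the torsion subgroup of $A_0$, and the $e_i$ with $i\in I_0$ freely generate a subgroup of finite index in $A_0/T$.

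Fix $(D,\theta)\in\widetilde U$ and put $J:=\pic^0(D)$. We construct all arrangements over $(D,\theta)$ in three steps.

First, the homomorphisms $\varphi\colon A_0\to J$ extending $\theta$ form a torsor under the connected group $\Hom(A_0/T,J)$. The map $\varphi\mapsto(\varphi(e_i))_{i\in I_0}$ makes this torsor a connected finite unramified covering of $J^{I_0}$. Pull it back along $D^{I_0}\to J^{I_0}$, $(P_i)\mapsto(P_i-O)$. The pullback is connected, because this map is surjective on fundamental groups.

Second, choose the points $P_i$ with $i\in I_j$ so that $\sum_{i\in I_j}P_i\in|\varphi(\sigma_j)+n_jO|$. This linear system is very ample of dimension $n_j-g$. The monodromy of its reduced members is the full symmetric group \cite[III.1]{acgh}. So the ordered choices form a connected manifold. At this stage we discard the proper analytic subset where two of the points $P_1,\dots,P_r$ coincide.

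Third, choose each $B_j$ in the affine space of curves that cut $\sum_im_{ij}P_i$.

The result is a nonempty connected manifold, and by Lemma~\ref{lem:bertini} it contains contact arrangements. All three steps can be carried out in families over $\widetilde U$. They give a surjective submersion with connected fibres, so the total space over each component of $\widetilde U$ is a connected manifold. The contact arrangements in it form the complement of a proper analytic subset, which is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\,{\rm(2)}]
If (a) holds, then $\psi=h_*$ has the required properties, by Proposition~\ref{prop:inv} and Lemma~\ref{lem:q}(ii).

Conversely, suppose that $\psi$ exists. Replacing $\mcC$ by $\overline{\mcC}$ if necessary, we may assume $\eps=1$. By Lemma~\ref{lem:q}(i), $\psi$ is the parallel transport along some path from $D$ to $D'$ in $U$. So $(D,\tau)$ and $(D',\tau')$ lie in the same component of $\widetilde U$, and Proposition~\ref{prop:stable} gives (c).

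The implication (c)$\Rightarrow$(a) was noted in \S\ref{sec:link}. The last assertion is the surjectivity in Proposition~\ref{prop:stable}.
\end{proof}

\begin{rem}
The form $q_D$ cannot be omitted. Let $k=2$, and let $B_2$ have even degree at least $2d_0$, avoid $O$, and be simply tangent to $D$ at every common point. This type is stable and $T=\ZZ/2$, so $\tau$ is a class $\eta\in\pic^0(D)[2]$. By Theorem~\ref{thm3}, the three cases $\eta=0$, $\eta\ne0$ with $q_D(\eta)=0$, and $q_D(\eta)=1$ give a Zariski triple. The order of $\eta$ separates only two of them.
\end{rem}

\end{document}
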